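\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\RP{\mathbb{RP}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inte}{int}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof of the Akutagawa--Neves theorem]
{A short proof of the Akutagawa--Neves theorem on Yamabe invariants of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akutagawa and Neves proved that a closed $3$-manifold whose Yamabe invariant exceeds that of $\RP^3$ is $S^3$ or a connected sum of $S^2$-bundles over $S^1$. We give a short proof of their main theorem, including its strict inequalities and its nonorientable cases.

We cut the manifold along minimal surfaces of a fixed metric, glue finitely many copies of the result along a tree, and solve two linear equations with Neumann conditions. An explicit combination of the two solutions is a test function with the sharp constant. The proof uses no geometric flow and does not assume the theorem of Bray and Neves.
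\end{abstract}

\maketitle

\section{Introduction}

The Einstein metrics on a closed $3$-manifold $N$ are the critical points of the normalized total scalar curvature. The infimum of this functional over a conformal class is the {\it Yamabe constant}
\begin{equation}\label{def}
Y(N,[g])=\inf_{f\not\equiv0}\frac{E(f)}{\|f\|_6^2},\qquad
E(f):=\int_N\big(8|\nabla f|^2+R_gf^2\big)\,dV_g .
\end{equation}
We let $f$ range over Lipschitz functions of compact support, so that \eqref{def} also applies to noncompact coverings. The {\it Yamabe invariant} of Kobayashi \cite{K} and Schoen \cite{S} is $Y(N):=\sup_{[g]}Y(N,[g])$. The Yamabe constants of the round $S^3$ and the round $\RP^3$ are
$$Y_1:=6(2\pi^2)^{2/3}\qquad\mbox{and}\qquad Y_2:=6\pi^{4/3}.$$

Bray and Neves \cite{BN} proved that $Y(N)\le Y_2$ if $N$ is not $S^3$ and contains neither a non-separating $2$-sphere nor a two-sided $\RP^2$. They make $N$ asymptotically flat by means of a Green's function, and build a test function from the weak inverse mean curvature flow \cite{HI} of a minimal surface. Mazurowski and Yao \cite{MY} replaced the flow by a harmonic function, using monotonicity results of Miao \cite{Mi}. Both arguments need level sets of Euler characteristic at most two, and neither applies to $\RP^3\#(S^2\times S^1)$. Recent preprints \cite{Lo,MWYZ} obtain sharp bounds for lens spaces and other spherical space forms from Poincar\'e--Einstein fillings; we do not use them.

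The manifolds left out by \cite{BN} were treated by Akutagawa and Neves \cite{AN}, whose proof is the only one we know. They construct a tower of finite coverings converging to an infinite covering, and study the limit of the Green's functions. They then find minimal necks whose total area, in the asymptotically flat metrics, tends to zero. Finally they cut these necks, run the weak flow in the presence of the new boundary, and estimate the errors that it causes.

Our main observation is that the necks need not be small. We cut along minimal surfaces of the {\it original} metric, before any Green's function is chosen, and impose Neumann conditions on the cuts. They then remain minimal after each conformal change, and their contribution to the Bochner formula is exactly the boundary term of the Gauss--Bonnet theorem. Thus the sharp constant appears with no error, whatever the number and area of the cuts. This removes the tower of coverings, the limiting Green's function, the analysis of the necks and the flow. Moreover, one integration against $\sech t$ replaces the monotonicity formulas, and the bound it gives also keeps the test functions from degenerating. All topological cases, including those of \cite{BN}, are handled together.

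Several ideas come from earlier work. Building the test function from one component of the outermost minimal surface is due to \cite{BN}. Unwinding the non-separating surfaces in a covering, and locating that component by the topology of a fundamental domain, are due to \cite{AN}. When there is no boundary, our test function is that of \cite{MY}. We estimate it by the method of Stern \cite{St} and Bray--Stern \cite{BS}, after the cylindrical conformal change that Agostiniani and Mazzieri \cite{AM} used for static metrics.

\section{Main results}

All $3$-manifolds are smooth and connected, but not necessarily orientable, and all surfaces are embedded. The following is \cite[Theorem 2.1]{AN}.

\begin{thm}[Akutagawa--Neves]\label{AN}
Let $N$ be a closed $3$-manifold of one of the following two kinds.
\begin{enumerate}
\item $N=M\#M'$, where $M'$ contains a non-separating $2$-sphere, while $M$ is not diffeomorphic to $S^3$ and contains neither a non-separating $2$-sphere nor a two-sided $\RP^2$.
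\item $N$ contains a two-sided $\RP^2$.
\end{enumerate}
Then $Y(N,[g])<Y_2$ for every conformal class $[g]$. Hence $Y(N)\le Y_2$.
\end{thm}

Call a closed $3$-manifold {\it exceptional} if it is diffeomorphic to $S^3$ or to a connected sum of $S^2$-bundles over $S^1$. We prove the following statement, which also contains the inequality of Bray and Neves.

\begin{thm}\label{main}
If a closed $3$-manifold $N$ is not exceptional, then $Y(N,[g])\le Y_2$ for every conformal class $[g]$. The inequality is strict if $b_1(N)>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{AN} from Theorem \ref{main}]
In case (1), the non-separating sphere gives $b_1(N)>0$. Also, $M$ has a prime factor which is neither $S^3$ nor an $S^2$-bundle. By uniqueness of the prime decomposition \cite[Chapter 3]{He}, $N$ is not exceptional.

In case (2), the generator of $\pi_1(\RP^2)$ reverses the orientation of $N$, so it has order two in $\pi_1(N)$. Exceptional manifolds have free fundamental group, so $N$ is not one of them. Since $N$ is nonorientable, $0=\chi(N)=1-b_1+b_2$, and $b_1(N)>0$.
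\end{proof}

As in \cite{AN}, one can combine these upper bounds with known lower bounds. Both $S^2$-bundles over $S^1$ have invariant $Y_1$, both $\RP^3$ and $\RP^2\times S^1$ have invariant at least $Y_2$, and $Y(N\#N')\ge\min\{Y(N),Y(N')\}$ when the right side is nonnegative (see \cite{K,S,BN}). This gives the classification.

\begin{cor}
A closed $3$-manifold satisfies $Y(N)>Y_2$ if and only if it is exceptional. The connected sum of an exceptional manifold with one or more summands, each equal to $\RP^3$ or $\RP^2\times S^1$, has Yamabe invariant $Y_2$.
\end{cor}

\section{Tool box}

We allow a ``minimal boundary'' to be empty, and write $\nu$ for its outward unit normal. Volume and area elements are omitted when the metric is clear.

\subsection{Green's functions}\label{green}
Let $L_g:=-8\Delta_g+R_g$. Under a conformal change, this operator and the mean curvature of a surface transform by
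\begin{equation}\label{conf}
L_{w^4g}f=w^{-5}L_g(wf),\qquad H_{w^4g}=w^{-2}(H_g+4\partial_\nu\log w).
\end{equation}
Let $(\Omega,g)$ be a compact $3$-manifold with $R_g>0$ and minimal boundary, and let $p\in\inte\Omega$. The {\it Neumann Green's function} is the solution of
$$L_gG=\delta_p\ \mbox{ in }\Omega,\qquad \partial_\nu G=0\ \mbox{ on }\partial\Omega .$$
It is positive. With $r:=\dist(p,\cdot)$, near $p$ it is comparable to $r^{-1}$ and $|\nabla G|=O(r^{-2})$. The metric $G^4g$ on $\Omega-\{p\}$ is asymptotically flat \cite[Section 6]{LP}, and by \eqref{conf} its boundary is minimal.

\subsection{Minimal surfaces}
We quote two classical existence results. The first is area minimization in a homology class \cite[5.1.6 and 5.4.15]{F}, with the boundary acting as a barrier \cite{W}.

\begin{thm}\label{homology}
Let $P$ be a compact Riemannian $3$-manifold with minimal boundary. Every closed co-oriented surface in $\inte P$ is homologous to an integer combination of closed connected co-oriented minimal surfaces. Each of these is a component of $\partial P$, or else is stable and lies in $\inte P$.
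\end{thm}

If $P$ is nonorientable, homology has coefficients in the orientation system, so that intersection numbers with loops are still integers. One then minimizes in the orientation cover, among cycles that change sign under the deck involution. A competitor in a small ball can be copied to the opposite ball, so the same regularity theory applies. The involution reverses the orientations of both the minimizer and the cover, so the unit normal descends to $P$.

The second result is due to Meeks, Simon and Yau \cite{MSY}. We use the form in \cite[Lemma 4.1]{HI}, as do \cite{BN} and \cite{AN}.

\begin{thm}\label{exterior}
Let $X$ be a complete asymptotically flat $3$-manifold with one end and compact minimal boundary. There is a closed minimal surface $\Gamma\subset\inte X$, possibly empty, disconnected or one-sided, such that the unbounded component of $\inte X-\Gamma$ is diffeomorphic to $\R^3$ minus finitely many disjoint closed balls.
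\end{thm}

\subsection{Coverings}
The next lemma goes back to Aubin \cite{Au}; see \cite{AN,Ak} for extensions. It has a quick proof by the $\ell^2$ push-down familiar from spectral theory (cf.\ \cite{BMP}).

\begin{lemm}\label{cover}
Let $\Pi:(N'',g)\to(N',g)$ be a Riemannian covering of $3$-manifolds with $R_g>0$. Then $Y(N',[g])\le Y(N'',[g])$. The inequality is strict if $N''$ is closed and $\Pi$ has degree at least two.
\end{lemm}

\begin{proof}
Given a test function $f$ on $N''$, set
$$\bar f(x):=\Big(\sum_{\Pi(y)=x}f(y)^2\Big)^{1/2}.$$
Then $|\nabla\bar f|^2\le\sum|\nabla f|^2$ and $\bar f^6\ge\sum f^6$. Hence $E(\bar f)\le E(f)$ and $\|\bar f\|_6\ge\|f\|_6$. If $N''$ is closed, take $f$ to be a positive minimizer in \eqref{def}, which exists by the solution of the Yamabe problem \cite{LP}. With two or more sheets, $\|\bar f\|_6>\|f\|_6$.
\end{proof}

\subsection{Level sets of harmonic functions}
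We need a weighted form of the inequality of Stern \cite{St} and Bray--Stern \cite{BS}. We include the proof, which follows theirs.

\begin{lemm}\label{stern}
Let $(X,h)$ be a $3$-manifold whose boundary is the disjoint union of two closed minimal surfaces $\partial_0X$ and $\partial_1X$. Let $t:X\to[0,\infty)$ be a smooth proper harmonic function with $t=0$ on $\partial_0X$ and $\partial_\nu t=0$ on $\partial_1X$. Suppose that $T_s:=\{t=s\}$ is connected for every regular value $s>0$. If $m\in C_c^\infty([0,\infty))$ satisfies $m\ge0$ and $m'(0)=0$, then
$$\int_X\Big(\tfrac12\,m(t)R_h|\nabla t|-m''(t)|\nabla t|^3\Big)\le4\pi\int_0^\infty m(s)\,ds .$$
\end{lemm}

\begin{proof}
Let $\rho:=(|\nabla t|^2+\varepsilon)^{1/2}$. Bochner's formula reads
$$\rho\Delta\rho=|\nabla^2t|^2-|\nabla\rho|^2+\Ric(\nabla t,\nabla t).$$
Since $|\nabla\rho|\le|\nabla^2t|$, we have $\Delta\rho\ge-C|\nabla t|$ on the support of $m(t)$, with $C$ independent of $\varepsilon$. Where $\nabla t\ne0$, let $K$ be the Gauss curvature of the level set. The Gauss equation and $\Delta t=0$ give
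$$\Ric(\nabla t,\nabla t)=\big(\tfrac12R_h-K\big)|\nabla t|^2+\big|\nabla|\nabla t|\big|^2-\tfrac12|\nabla^2t|^2 .$$
As $|\nabla\rho|\le\big|\nabla|\nabla t|\big|$, it follows that $\rho\Delta\rho\ge(\frac12R_h-K)|\nabla t|^2$ there.

The bound $\Delta\rho\ge-C|\nabla t|$ lets us discard the critical points and, after the coarea formula, apply Fatou's lemma in $s$. Almost every $s$ is regular, and then $\chi(T_s)\le2$. By Gauss--Bonnet,
\begin{equation}\label{lower}
\liminf_{\varepsilon\to0}\int_Xm(t)\Delta\rho\ \ge\
\int_0^\infty m(s)\Big(\int_{T_s}\tfrac12R_h+\int_{\partial T_s}\kappa-4\pi\Big)ds,
\end{equation}
where $\kappa$ is the geodesic curvature of $\partial T_s$ in $T_s$.

On the other hand, $\partial_\nu(m(t))=0$ on all of $\partial X$, so
\begin{equation}\label{parts}
\int_Xm(t)\Delta\rho=\int_X\rho\,m''(t)|\nabla t|^2+\int_{\partial X}\frac{m(t)}{\rho}\,\nabla^2t(\nabla t,\nu).
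\end{equation}
The boundary integrand vanishes on $\partial_0X$, because $\nabla^2t(\nu,\nu)=0$ along a minimal level set of a harmonic function. On $\partial_1X$, let $A:=\nabla\nu$ be the second fundamental form. Where $\nabla t\neq 0$, let $\tau$ be a unit tangent to $\partial T_s$. Differentiating $\partial_\nu t=0$ along $\nabla t$ and using $\operatorname{tr}A=0$, we get
$$\nabla^2t(\nabla t,\nu)=-A(\nabla t,\nabla t)=A(\tau,\tau)|\nabla t|^2=\kappa|\nabla t|^2 .$$
By the coarea formula on $\partial_1X$, the right side of \eqref{parts} therefore tends to
$$\int_Xm''(t)|\nabla t|^3+\int_0^\infty m(s)\int_{\partial T_s}\kappa\ ds .$$
Comparing with \eqref{lower}, the terms in $\kappa$ cancel and the lemma follows.
\end{proof}

\section{Overall strategy}\label{strategy}

From now on $N$ is closed and not exceptional. We may assume that $Y(N,[g])>0$, and so choose $g$ in its conformal class with $R_g>0$. We start with a standard slicing argument (cf.\ \cite{CL}).

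\begin{lemm}\label{cut}
There are disjoint two-sided minimal surfaces $S_1,\dots,S_n\subset N$, $n\ge0$, each a sphere or a projective plane, such that cutting $N$ along them gives a compact connected manifold $W$ with $H^1(W;\Z)=0$.
\end{lemm}

\begin{proof}
Suppose that cutting along $S_1,\dots,S_j$ has produced a connected manifold $P$, and that $H^1(P;\Z)\neq0$. Represent a nonzero class by a smooth map $P\to S^1$. Since $H^1(\partial P;\Z)=0$, we may take this map constant on $\partial P$. A generic fiber is then a closed co-oriented surface having nonzero intersection number with some loop in $\inte P$.

The same holds for one of the minimal surfaces given by Theorem \ref{homology}; call it $S_{j+1}$. It is thus interior, stable and non-separating. As in \cite{SY}, the stability inequality for the constant function gives $4\pi\chi(S_{j+1})\ge\int_{S_{j+1}}R_g>0$, so it is a sphere or a projective plane. The classes dual to the $S_i$ are linearly independent in $H^1(N;\Z)$, so the process stops after at most $b_1(N)$ steps.
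\end{proof}

Glue copies of $W$ along the Cayley tree of the free group $F_n$, the $i$-th generator joining the two sides of $S_i$. This gives a Riemannian covering $(N_\infty,g)$ of $(N,g)$ with deck group $F_n$. We identify $W$ with one of the copies. If $n=0$, then $N_\infty=W=N$. In the next section we prove the following.

\begin{thm}\label{infty}
$Y(N_\infty,[g])\le Y_2$.
\end{thm}

This implies Theorem \ref{main}. Indeed, Lemma \ref{cover} gives $Y(N,[g])\le Y_2$. If $b_1(N)>0$, then $n\ge1$, and a subgroup of index two in $F_n$ defines a double covering $N'$ of $N$ with
$$Y(N,[g])<Y(N',[g])\le Y(N_\infty,[g])\le Y_2 .$$

All the analysis takes place on compact pieces of $N_\infty$. For $k\ge1$, let $\Omega_k$ be a finite connected union of copies of $W$ whose interior contains $\{\dist(\cdot,W)\le k\}$. Its boundary is minimal. The copies are glued along connected surfaces in the pattern of a tree, so $H^1(\Omega_k;\Z)=0$ by Mayer--Vietoris. Consequently:
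\begin{equation}\label{sep}
\mbox{\it no loop in $\Omega_k$ crosses a properly embedded two-sided surface exactly once.}
\end{equation}

\section{Proof of main theorem}\label{proof}

Fix $p\in\inte W$, and let $G_k$ be the Neumann Green's function of $\Omega_k$ with pole $p$. By a {\it horizon} in $\Omega_k$ we mean any closed connected surface $\Sigma\subset\inte\Omega_k-\{p\}$, possibly one-sided, that is minimal for $G_k^4g$. Let $Z(\Sigma)$ be the complement in $\Omega_k$ of the component of $\Omega_k-\Sigma$ containing $p$. This set is connected and contains $\Sigma$. Norms and balls refer to $g$ unless we say otherwise.

We state three auxiliary lemmas and prove them in Section \ref{aux}. The first produces the sharp constant.

\begin{lemm}\label{test}
Let $\Sigma$ be a horizon in $\Omega_k$. There are a Lipschitz function $v:\Omega_k\to[0,1]$, equal to $1$ on $Z(\Sigma)$, and a bounded function $V$ such that $\varphi:=G_kv$ extends to a Lipschitz function on $\Omega_k$ and
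$$L_g\varphi=V\varphi\ \mbox{ weakly in }\inte\Omega_k,\qquad|\nabla v|^2\le V,\qquad\|V\|_{3/2}\le Y_2 .$$
\end{lemm}

The other two allow us to cut $\varphi$ off.

\begin{lemm}\label{bounds}
The norms $\|G_k\|_{L^2(\Omega_k)}$ are bounded independently of $k$. So are $1/G_k$ and $|\nabla G_k|$ on each compact subset of $\inte W-\{p\}$.
\end{lemm}

\begin{lemm}\label{anchor}
There are a compact set $D\subset\inte W-\{p\}$ and a number $d>0$, smaller than the injectivity radius of $N$, with the following property. For every $k$ there are a horizon $\Sigma_k$ in $\Omega_k$ and a ball $B_d(x_k)\subset D$ such that $Z(\Sigma_k)$ meets $\partial B_s(x_k)$ for all $0<s\le d$.
\end{lemm}

\begin{proof}[\bf Proof of Theorem \ref{infty}]
Apply Lemma \ref{test} to $\Sigma_k$, obtaining $v_k$, $V_k$ and $\varphi_k\le G_k$. Set
$$\eta_k:=\big(1-k^{-1}\dist(\cdot,W)\big)_+,\qquad f_k:=\eta_k\varphi_k .$$
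Then $f_k$ is a test function on $N_\infty$. Multiply the equation for $\varphi_k$ by $\eta_k^2\varphi_k$ and integrate. By H\"older's inequality and Lemma \ref{bounds},
$$E(f_k)=\int V_kf_k^2+8\int\varphi_k^2|\nabla\eta_k|^2\le Y_2\|f_k\|_6^2+\frac C{k^2}.$$
It remains to bound $\|f_k\|_6$ from below, which we do as in Gehring's oscillation estimate \cite{Ge}.

The embedding $W^{1,3}(S^2)\subset C^0(S^2)$ is compact, and the spheres $\partial B_s(x_k)$ with $d/2\le s\le d$ are uniformly bi-Lipschitz to the round $S^2$. On each of them $v_k$ attains the value $1$. Hence, for every $\varepsilon>0$ and almost every such $s$,
$$1\le\varepsilon\int_{\partial B_s(x_k)}|\nabla v_k|^3+C_\varepsilon\int_{\partial B_s(x_k)}v_k^3,$$
with $C_\varepsilon$ independent of $k$ and $s$. Integrating in $s$ and using $|\nabla v_k|^2\le V_k$ gives
$$\frac d2\le\varepsilon Y_2^{3/2}+C_\varepsilon\int_Dv_k^3 .$$
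Fixing $\varepsilon$ small, we obtain a positive lower bound for $\int_Dv_k^3$ that is independent of $k$. On $D$ we have $f_k=G_kv_k$, and $G_k$ is uniformly bounded below there. So $\|f_k\|_6\ge c>0$, and the theorem follows as $k\to\infty$.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{aux}

\begin{proof}[\bf Proof of Lemma \ref{test}]
We drop the index $k$ and write $Z:=Z(\Sigma)$ and $U:=\Omega-Z$. The completion $X$ of $U$ in its path metric is a compact manifold with boundary $\partial_0X\sqcup\partial_1X$. Here $\partial_1X=U\cap\partial\Omega$, and $\partial_0X$ is $\Sigma$ or, if $\Sigma$ is one-sided, its double cover. Since $R_g>0$, there is a smooth solution $b$ of
$$L_gb=0\ \mbox{ in }X,\qquad b=G\ \mbox{ on }\partial_0X,\qquad\partial_\nu b=0\ \mbox{ on }\partial_1X .$$
The maximum principle and Hopf's lemma give $b>0$ on $X$ and $b<G$ on $U-\{p\}$. On $X-\{p\}$ define
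$$a:=2G-b,\qquad t:=\log(a/b),\qquad h:=(ab)^2g .$$
(For the round $\RP^3$, the metric $h$ is a half-cylinder and $t$ is a multiple of its height function.) The function $t\ge0$ is proper, vanishes exactly on $\partial_0X$, and satisfies $\partial_\nu t=0$ on $\partial_1X$. Near $p$,
\begin{equation}\label{pole}
e^{-t}=O(r),\qquad|\nabla t|_g=O(r^{-1}).
\end{equation}

{\it Step 1: the hypotheses of Lemma \ref{stern}.}
The functions $\sqrt{ab}\,e^{\pm t/2}$ are $a$ and $b$, so \eqref{conf} gives $L_he^{\pm t/2}=0$. That is, $\mp4\Delta_ht-2|\nabla t|_h^2+R_h=0$ for both signs, whence
\begin{equation}\label{cyl}
\Delta_ht=0,\qquad R_h=2|\nabla t|_h^2 .
\end{equation}
The surface $\partial_1X$ is minimal for $h$ because $\partial_\nu(ab)=0$ there. So is $\partial_0X$, because $ab=G^2-(G-b)^2$ agrees with $G^2$ to first order along it.

Extend $t$ to $\Omega$ by $t=0$ on $Z$ and $t(p)=\infty$, and let $s>0$ be a regular value. By the maximum principle and Hopf's lemma, every component of $\{t>s\}$ contains $p$, and every component of $\{t<s\}$ meets the connected set $Z$. So both sets are connected. If $\{t=s\}$ had more than one component, a loop could go up through one of them and come back through another, contrary to \eqref{sep}. Thus $\{t=s\}$ is connected.

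\smallskip
{\it Step 2: the sharp estimate.}
By \eqref{cyl}, Lemma \ref{stern} applied to $(X-\{p\},h)$ says that
$$\int_X(m-m'')(t)\,|\nabla t|^3\,dV\le4\pi\int_0^\infty m(s)\,ds .$$
The measure $|\nabla t|^3dV$ is conformally invariant, so we may compute it with $g$. Take $m(s)=\zeta(s-j)\sech s$, where $\zeta\ge0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $|m-m''|\le Ce^{-s}$, and $e^{-t}|\nabla t|^3=O(r^{-2})$ is integrable by \eqref{pole}. We may therefore let $j\to\infty$. Since $\sech-\sech''=2\sech^3$ and $\int_0^\infty\sech s\,ds=\pi/2$, we obtain
\begin{equation}\label{sharp}
\int_X\sech^3t\;|\nabla t|^3\le\pi^2 .
\end{equation}

\smallskip
{\it Step 3: the test function.}
On $\Omega-\{p\}$ set
$$v:=F(t),\qquad F(s):=\frac1{\cosh(s/2)\sqrt{\cosh s}},\qquad V:=6\sech^2t\;|\nabla t|_g^2 .$$
Then $0\le v\le1$, and $v=1$ on $Z$. The function $V$ is bounded by \eqref{pole}, and \eqref{sharp} says precisely that $\|V\|_{3/2}\le6\pi^{4/3}=Y_2$. From $|F'|\le F\le\sqrt2\sech$ we get $|\nabla v|^2\le V$. In particular $v$ extends to a Lipschitz function on $\Omega$.

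On $U-\{p\}$ we have $G=\sqrt{ab}\,\cosh(t/2)$, so $\varphi=\sqrt{ab}\,y(t)$ with $y(s):=(\cosh s)^{-1/2}$. This function satisfies $-8y''+2y=6y\sech^2s$. By \eqref{cyl},
$$L_h\big(y(t)\big)=6\sech^2t\;|\nabla t|_h^2\;y(t),$$
and \eqref{conf} turns this into $L_g\varphi=V\varphi$. The same equation holds in the interior of $Z$, where $\varphi=G$ and $V=0$. Since $F'(0)=0$, the function $\varphi$ is $C^1$ across $\Sigma$, so the equation holds weakly there. Finally,
$$\varphi=\sqrt2\,b\,(1+e^{-2t})^{-1/2}$$
is Lipschitz near $p$ by \eqref{pole}, so the equation also holds weakly across this point.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{bounds}]
Given $f\in C^\infty(\Omega_k)$, solve $L_gw=f$ with $\partial_\nu w=0$. Multiplying by $w$ and integrating gives $\|w\|_2\le\|f\|_2/\min_NR_g$. The interior $W^{2,2}$ estimate on a fixed ball about $p$ and the embedding $W^{2,2}\subset C^0$ then yield
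$$\Big|\int_{\Omega_k}G_kf\Big|=|w(p)|\le C\|f\|_2 ,$$
with $C$ independent of $k$. Hence $\|G_k\|_2\le C$, and interior estimates bound $|\nabla G_k|$ on compact subsets of $\inte W-\{p\}$. By the maximum principle, $G_k$ is at least the Dirichlet Green's function of $L_g$ on $W$ with pole $p$, which is positive in $\inte W$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{anchor}]
Let $D_0$ be $W$ with an open collar of $\partial W$ and a small open ball about $p$ removed. We claim that $D_0$ does not embed in $\R^3$. If it did, its boundary would consist of spheres, because $\RP^2$ does not embed in $\R^3$. By Alexander's theorem, a smooth sphere in $S^3$ bounds a ball on each side. So $D_0$, and hence $W$, would be $S^3$ minus finitely many balls. Gluing the boundary spheres of $W$ in pairs would show that $N$ is exceptional. This proves the claim.

Apply Theorem \ref{exterior} to $(\Omega_k-\{p\},G_k^4g)$, obtaining $\Gamma$ and an unbounded component $O$. By the claim, there is a point $x_k\in D_0-O$. We choose a component $\Sigma_k$ of $\Gamma$ with $x_k\in Z(\Sigma_k)$. If $x_k\in\Gamma$, take the component through $x_k$. Otherwise, join $p$ to $x_k$ by an interior path transverse to $\Gamma$, and let $\Sigma_k$ be the component through which it last leaves $O$. This surface has $O$ on exactly one side, so it is two-sided and the path does not cross it again. By \eqref{sep}, it separates $x_k$ from $p$.

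Let $D$ be a compact neighborhood of $D_0$ in $\inte W-\{p\}$. By Lemma \ref{bounds}, $|\nabla\log G_k|\le C$ on $D$. For $x\in D_0$, the sphere $\partial B_s(x)$ has mean curvature $2/s+O(s)$ with respect to $g$. By \eqref{conf}, we can therefore fix a small $d>0$, independent of $k$ and $x$, such that for $s\le d$ these spheres lie in $D$ and are strictly mean convex for $G_k^4g$. The minimal surface $\Sigma_k$ cannot touch one of them from the inside, so it is not contained in $\overline{B_d(x_k)}$. Thus the connected set $Z(\Sigma_k)$ contains both $x_k$ and a point outside this ball, and it meets $\partial B_s(x_k)$ for all $0<s\le d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani and L. Mazzieri, {\it On the geometry of the level sets of bounded static potentials}, Comm. Math. Phys. {\bf 355} (2017), 261--301.

\bibitem{Ak} K. Akutagawa, {\it Aubin's lemma for the Yamabe constants of infinite coverings and a positive mass theorem}, Math. Ann. {\bf 352} (2012), 829--864.

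\bibitem{AN} K. Akutagawa and A. Neves, {\it $3$-manifolds with Yamabe invariant greater than that of $\RP^3$}, J. Differential Geom. {\bf 75} (2007), 359--386; arXiv:math/0502122.

\bibitem{Au} T. Aubin, {\it The scalar curvature}, in: Differential Geometry and Relativity, Reidel, 1976, 5--18.

\bibitem{BMP} W. Ballmann, H. Matthiesen and P. Polymerakis, {\it On the bottom of spectra under coverings}, Math. Z. {\bf 288} (2018), 1029--1036.

\bibitem{BN} H. Bray and A. Neves, {\it Classification of prime $3$-manifolds with Yamabe invariant greater than $\RP^3$}, Ann. of Math. {\bf 159} (2004), 407--424.

\bibitem{BS} H. Bray and D. Stern, {\it Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.

\bibitem{CL} O. Chodosh and C. Li, {\it Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. {\bf 199} (2024), 707--740.

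\bibitem{F} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem{Ge} F. W. Gehring, {\it Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. {\bf 103} (1962), 353--393.

\bibitem{He} J. Hempel, {\it $3$-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{HI} G. Huisken and T. Ilmanen, {\it The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. {\bf 59} (2001), 353--437.

\bibitem{K} O. Kobayashi, {\it Scalar curvature of a metric with unit volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{LP} J. Lee and T. Parker, {\it The Yamabe problem}, Bull. Amer. Math. Soc. {\bf 17} (1987), 37--91.

\bibitem{Lo} J. Loren, {\it Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

\bibitem{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, {\it A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

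\bibitem{MY} L. Mazurowski and X. Yao, {\it The Yamabe invariant of $\RP^3$ via harmonic functions}, arXiv:2305.00854.

\bibitem{MSY} W. Meeks, L. Simon and S.-T. Yau, {\it Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. {\bf 116} (1982), 621--659.

\bibitem{Mi} P. Miao, {\it Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.

\bibitem{S} R. Schoen, {\it Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989, 120--154.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. {\bf 110} (1979), 127--142.

\bibitem{St} D. Stern, {\it Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. {\bf 122} (2022), 259--269.

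\bibitem{W} B. White, {\it The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. {\bf 18} (2010), 421--432.

\end{thebibliography}

\end{document}
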